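# Recognizing well-covered graphs: triangle-free is hard, planar and C₄-free are easy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is well-covered if all its maximal independent sets have the same size. We prove that recognizing well-covered graphs is coNP-complete for graphs that are both triangle-free and 3-colourable. We also prove that the problem is polynomial for graphs of bounded degeneracy, including planar graphs, and for graphs with no 4-cycle. These results settle an open problem of Alves et al. and prove a conjecture of Levit and Tankus in a stronger form. The algorithms also recognize 1-well-covered graphs and graphs with any fixed independence gap.

## 1. Introduction

Graphs are finite and simple. "$F$-free" means containing no subgraph isomorphic to $F$, induced or not. Let $\alpha(G)$ and $i(G)$ be the largest and smallest sizes of a maximal independent set of $G$. The *independence gap* is
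$$\mu(G)=\alpha(G)-i(G).$$
The graph $G$ is *well-covered* if $\mu(G)=0$ (Plummer [17]). It is *1-well-covered* if $G$ and all the graphs $G-v$ are well-covered. It is *$d$-degenerate* if every nonempty subgraph has a vertex of degree at most $d$.

Deniz and Ekim [8] characterized edge-stable equimatchable graphs, which amounts to recognizing 1-well-covered line graphs. They asked for efficient recognition in further classes. Behind this lies a basic question of the area: in which graph classes can well-coveredness be tested efficiently?

### Previous results

Recognizing well-covered graphs is coNP-complete, as shown by Chvátal and Slater [6] and by Sankaranarayana and Stewart [20]. Feghali and Marin [10] proved the same for 1-well-covered graphs; see also [11]. Polynomial algorithms for well-coveredness are known for:

- bipartite graphs [19], and more generally perfect graphs of bounded clique number [7];
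- graphs of girth at least 5 [12], and graphs with neither 4-cycles nor 5-cycles [13];
- graphs of bounded maximum degree [5], claw-free graphs [21] and chordal graphs [18].

To my knowledge, the following cases were open.

- **Triangle-free graphs.** This is the one girth restriction not settled by [12].
- **$r$-colourable graphs, $r\ge3$.** These are the only cases left open in the classification of Alves, Dabrowski, Faria, Klein, Sau and Souza [1].
- **Planar and $d$-degenerate graphs.** Araújo et al. [3] gave algorithms whose running time is exponential in $\alpha(G)$.
- **$C_4$-free graphs.** Their structure was studied by Brown, Nowakowski and Zverovich [4]. Levit and Tankus [15] recorded the complexity as open and conjectured that it is polynomial when $C_6$ is also excluded. That special case is still listed as open in [16].

For gap one, Ekim, Gözüpek, Hujdurović and Milanič [9] gave a polynomial algorithm for $\{C_3,C_4,C_5,C_7\}$-free graphs.

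### New results

We settle all four cases.

**Theorem 1.** Recognizing well-covered graphs is coNP-complete for triangle-free 3-colourable graphs, even when a 3-colouring is given.

**Theorem 2.** Fix $d\ge1$ and $g\ge0$. Given a $d$-degenerate graph $G$ on $n$ vertices, one can decide whether $\mu(G)\le g$ in time $n^{O((g+1)d^3)}$. In particular, well-covered graphs can be recognized in polynomial time among planar graphs, and in every class that excludes a fixed minor or topological minor.

**Theorem 3.** For every fixed $g\ge0$, one can decide in polynomial time whether a $C_4$-free graph $G$ satisfies $\mu(G)\le g$. In particular, well-covered $C_4$-free graphs can be recognized in polynomial time.

Theorems 2 and 3 use the same algorithm. We run the minimum-degree greedy algorithm and allow it to deviate a bounded number of times. For Theorem 3 we also need a structural result.

**Theorem 4.** For every $g\ge0$ there is a $D$ such that every nonempty $C_4$-free graph $G$ of minimum degree at least $D$ has $\mu(G)>g$.

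For the class studied by Deniz and Ekim we obtain the following.

**Corollary 5.** Recognizing 1-well-covered graphs is polynomial for graphs of bounded degeneracy and for $C_4$-free graphs. It is coNP-complete for $K_5$-free graphs.

### Notation

We write $N(v)$ and $N[v]$ for open and closed neighbourhoods, and $N[S]=\bigcup_{v\in S}N[v]$. For an independent set $I$, put $G_I=G-N[I]$.

The maximal independent sets of $G$ containing $I$ are exactly the sets $I\cup M$, where $M$ is a maximal independent set of $G_I$. This gives the standard inequality
$$\mu(G_I)\le\mu(G).\tag{1}$$
The graph with no vertices has $\alpha=i=0$.

## 2. Triangle-free 3-colourable graphs

The reduction of Chvátal and Slater [6] puts the clauses in a clique. The clique contributes one extra vertex exactly when some clause is unsatisfied. We obtain the same effect from a bipartite graph, the half graph. The next observation is the familiar staircase triangulation of a prism, stated for graphs.

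**Lemma 6.** Let $T$ be a nonempty finite set of integers. Consider the graph with vertices $a_j,b_j$ for $j\in T$ and edges $a_ib_j$ for $i<j$. Each of its maximal independent sets has size $|T|+1$.

*Proof.* A set is independent exactly when each of its $b$-indices is at most each of its $a$-indices. Hence every independent set is contained, for some $t\in T$, in
$$\{b_j:j\le t\}\cup\{a_j:j\ge t\}.$$
Each of these sets is independent and has size $|T|+1$. ∎

For $T=\varnothing$ the size is $0$ rather than $|T|+1$. The reduction exploits this exception.

**Proof of Theorem 1.** Two maximal independent sets of different sizes certify a negative answer, so the problem is in coNP.

We reduce from satisfiability of formulas in which every clause has three literals, possibly repeated, that are all positive or all negative. This restriction of 3-SAT is NP-complete. Indeed, replace each negative literal $\neg s$ by a new variable $s^*$, and add the clauses $(s\vee s^*\vee s^*)$ and $(\neg s\vee\neg s^*\vee\neg s^*)$.

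*Construction.* Suppose there are $m\ge1$ clauses. For clause $j$, create nine vertices:

- *literal vertices* $x_j,y_j,z_j$, one for each literal occurrence;
- *auxiliary vertices* $x'_j,y'_j,z'_j,w_j$;
- two further vertices $a_j,b_j$.

The graph $G$ has the following edges.

1. For each $j$, the edges $x_jx'_j,\ y_jy'_j,\ z_jz'_j,\ x'_jy'_j,\ w_jx_j,\ w_jy_j,\ w_jz'_j$.
2. For each $j$, all six edges between $\{a_j,b_j\}$ and $\{x_j,y_j,z_j\}$.
3. An edge between any two literal vertices that represent complementary literals.
4. The edge $a_ib_j$ whenever $i<j$.

*$G$ is triangle-free.* The non-literal vertices induce a half graph together with disjoint edges, which is bipartite. So any triangle contains a literal vertex.

Within its own gadget, a literal vertex has one of the neighbourhoods
$$\{x'_j,w_j,a_j,b_j\},\qquad \{y'_j,w_j,a_j,b_j\},\qquad \{z'_j,a_j,b_j\}.$$
Each is independent. Its other neighbours are literal vertices of the opposite sign in other gadgets. These are adjacent neither to one another nor to the vertices just listed. Thus there is no triangle.

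*A 3-colouring.* In a positive clause, give colour 1 to $a_j,x'_j,w_j$, colour 2 to $x_j,y_j,z_j$, and colour 3 to $b_j,y'_j,z'_j$. In a negative clause, interchange colours 2 and 3. Edges of types 1 and 2 are properly coloured. Edges of type 3 join colours 2 and 3. Edges of type 4 have exactly one end of colour 1.

*Sizes of maximal independent sets.* Let $M$ be a maximal independent set. Put
$$U_j=M\cap\{x_j,y_j,z_j\},\qquad T=\{j:U_j=\varnothing\}.$$
The auxiliary vertices of gadget $j$ are adjacent only to auxiliary and literal vertices of that gadget. Hence $M$ restricts to a maximal independent set of the graph induced by those auxiliary vertices that have no neighbour in $U_j$. Omitting subscripts, the possibilities are as follows.

| $U_j$ | Available auxiliary vertices | Number of them in $M$ |
|---|---|---|
| $\varnothing$ | the edges $x'y'$ and $wz'$ | 2 |
| $\{x\}$ | $y',z'$ | 2 |
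| $\{y\}$ | $x',z'$ | 2 |
| $\{z\}$ | the edge $x'y'$, and $w$ | 2 |
| $\{x,y\}$ | $z'$ | 1 |
| $\{x,z\}$ | $y'$ | 1 |
| $\{y,z\}$ | $x'$ | 1 |
| $\{x,y,z\}$ | none | 0 |

So the literal and auxiliary vertices of gadget $j$ together contribute 3 to $|M|$ if $j\notin T$, and 2 if $j\in T$.

The rest of $M$ is a maximal independent set of the half graph on $\{a_j,b_j:j\in T\}$. By Lemma 6,
$$|M|=\begin{cases}3m+1&\text{if }T\ne\varnothing,\\ 3m&\text{if }T=\varnothing.\end{cases}$$

The first case always occurs: extend $\{a_1\}$ to a maximal independent set. The second occurs exactly when one can choose a literal from every clause without choosing a complementary pair, that is, exactly when the formula is satisfiable. Therefore $G$ is well-covered if and only if the formula is unsatisfiable. ∎

The gap is additive over components. Adding $g$ disjoint three-vertex paths therefore shows that deciding $\mu(G)\le g$ is coNP-complete on the same class, for every fixed $g$.

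## 3. The greedy algorithm with few deviations

**Theorem 7.** Fix integers $d,t\ge1$ and $g\ge0$. Let $\mathcal C$ be a class of $K_{t,t}$-free graphs, closed under induced subgraphs, with the following property:

> $(*)$ Every nonempty $H\in\mathcal C$ with $\mu(H)\le g$ has a vertex of degree at most $d$.

Then one can decide in polynomial time whether a given $G\in\mathcal C$ has $\mu(G)\le g$, and if so compute $i(G)$ and $\alpha(G)$.

First note that
$$|V(H)|\le(d+1)\alpha(H)\qquad\text{whenever }H\in\mathcal C\text{ and }\mu(H)\le g.\tag{2}$$
To see this, repeatedly select a vertex of degree at most $d$ and delete its closed neighbourhood. By (1) and $(*)$, this can be continued until no vertex remains. The selected vertices are independent.

### The algorithm

Define a search tree whose nodes are labelled by independent sets, with root $\varnothing$. A node $I$ is *complete* if $I$ is a maximal independent set. A complete node has no children.

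At any other node, choose a *pivot* $u$ of minimum degree in $G_I$, breaking ties by a fixed order. If its degree in $G_I$ exceeds $d$, the node is *stuck* and has no children. Otherwise its children are:

- the *greedy child* $I\cup\{u\}$;
- a *deviating child* $I\cup X$ for every nonempty independent set $X\subseteq N_{G_I}(u)$.

Let $p=p(d,t,g)\ge2(d+1)$ be a constant, to be fixed in Step 4 below. Explore all nodes reached from the root with fewer than $p$ deviations. This search pattern is known as limited discrepancy search [14].

Paths have length at most $n$, and each node has fewer than $2^d$ deviating children. So only $O(n^p)$ nodes are explored. The algorithm answers as follows.

1. If some explored node is stuck, reject.
2. Otherwise, let $A$ and $B$ be the smallest and largest sizes of an explored complete node. If $B-A>g$, reject.
3. Otherwise accept, and report $i(G)=A$ and $\alpha(G)=B$.

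In rule 2 a complete node exists, because the purely greedy path ends at one. Rejection under rule 1 is correct by $(*)$ and (1). Rejection under rule 2 is correct by the definition of $\mu$.

### Correctness of acceptance

Suppose the algorithm accepts. Call a maximal independent set *bad* if its size is outside $[A,B]$. We assume that a bad set exists and derive a contradiction.

The plan is to find a bad set that can be repaired in many disjoint places. Sparsity then lets us make several repairs simultaneously, and together they change its size by too much.

**Step 1: a bad set with many deviations.** Descend from the root, always keeping the current node $I$ inside some bad set. Let $u$ be the pivot of $I$.

If $I\cup\{u\}$ lies in a bad set, move to the greedy child. Otherwise choose a bad set $J'\supseteq I$ with $|J'\cap N(u)|$ as large as possible, and put $X=J'\cap N(u)$. Since $u\notin J'$ and $J'$ is maximal, $X$ is nonempty. Since $u$ has no neighbour in $I$, we have $X\subseteq J'\setminus I\subseteq V(G_I)$. Move to the deviating child $I\cup X$.

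While fewer than $p$ deviations have been made, the current node is one that the algorithm explored. It is therefore not stuck. It is not complete either, since it would then be a bad set with size in $[A,B]$. As the sets grow at every step, the descent eventually makes $p$ deviations.

Let these occur at nodes $I_1\subset\dots\subset I_p$, with pivots $u_1,\dots,u_p$ and added sets $X_1,\dots,X_p$. Fix a bad set $J\supseteq I_p\cup X_p$. Then:

**(a)** The sets $X_i\subseteq J$ are pairwise disjoint, and $1\le|X_i|\le d$. Also $I_i\cap X_j=\varnothing$ for $j\ge i$.

**(b)** $N(u_i)\cap J=X_i$. Indeed, $J$ is a bad set containing $I_i\cup X_i$, and $|X_i|$ was chosen as large as possible.

**(c)** Every maximal independent set containing $I_i\cup\{u_i\}$ has size in $[A,B]$.

**Step 2: the repairs.** By (b), the set $(J\setminus X_i)\cup\{u_i\}$ is independent. Extend it to a maximal independent set
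$$J_i=(J\setminus X_i)\cup Y_i,\qquad u_i\in Y_i,\quad Y_i\cap J=\varnothing.$$
No vertex of $X_i$ can return, because all are adjacent to $u_i$. By (a) and (c), $|J_i|\in[A,B]$.

Every vertex of $Y_i$ has a neighbour in $J$, and all its neighbours in $J$ lie in $X_i$. Hence the sets $Y_i$ are pairwise disjoint.

**Step 3: the repairs involve only $O(p)$ vertices.** Put
$$Z=X_1\cup\dots\cup X_p,\qquad R=J\setminus Z,\qquad H=G_R.$$
The vertices of $H$ are exactly those $v$ with $N[v]\cap J\subseteq Z$. In particular, $H$ contains every $Y_i$.

Since $I_1\subseteq R$, the graph $H$ is an induced subgraph of $G_{I_1}$. Thus $u_1$ has degree at most $d$ in $H$. By (c), the graph $H'=G_{R\cup\{u_1\}}$ satisfies
$$\mu(H')\le B-A\le g,\qquad \alpha(H')\le B-|R|-1.$$
Let $\Delta=\max(A-|J|,0)$. Applying (2) to $H'$ gives
$$|V(H)|\le |V(H')|+d+1\le(d+1)(B-|R|)\le(d+1)(\Delta+g+pd).$$

Each $Y_i$ has at least $\Delta$ vertices, so $p\Delta\le|V(H)|$. As $p\ge2(d+1)$, it follows that $(d+1)\Delta\le|V(H)|/2$. Consequently
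$$|V(H)|\le2(d+1)(g+pd).\tag{3}$$

**Step 4: some repairs do not interact.** Define a graph $\Gamma$ on $\{1,\dots,p\}$ by two rules.

- Join $i$ and $j$ if $G$ has an edge between $Y_i$ and $Y_j$.
- For each $v\in V(H)$ such that $N[v]$ meets at least two of the sets $X_i$, choose one pair of such indices and join them.

Then $|E(\Gamma)|\le|E(H)|+|V(H)|$.

By the Kővári–Sós–Turán theorem, a $K_{t,t}$-free graph on $N$ vertices has $O(N^{2-1/t})$ edges. Together with (3), this gives $|E(\Gamma)|=O(p^{2-1/t})$, with an implied constant depending only on $d,t,g$. By Turán's theorem,
$$\alpha(\Gamma)\ge\frac{p^2}{p+2|E(\Gamma)|}.\tag{4}$$
Fix $p$ large enough, in terms of $d,t,g$, that this bound is at least $g+2$. Let $T$ be an independent set of $\Gamma$ with $|T|=g+2$.

**Step 5: combining the repairs.** Put
$$J_0=J\setminus\bigcup_{i\in T}X_i,\qquad J^*=J_0\cup\bigcup_{i\in T}Y_i.$$
The set $J^*$ is independent. Indeed, $J_0\cup Y_i\subseteq J_i$ for each $i\in T$, and the first rule excludes edges between different $Y_i$ with $i\in T$.

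To see that $J^*$ is maximal, take any $v\notin N[J_0]$. Then $N[v]\cap J\subseteq\bigcup_{i\in T}X_i$, so $v\in V(H)$. If $N[v]$ met two of the sets $X_i$, the pair chosen for $v$ would be an edge of $\Gamma$ inside $T$. Hence $N[v]\cap J\subseteq X_i$ for a single $i\in T$. Since $J_i$ is maximal, $v\in N[Y_i]$, as required.

Let $k=\min T$. By (a), $J^*$ contains $I_k\cup\{u_k\}$. So $|J^*|\in[A,B]$ by (c). On the other hand,
$$|J^*|=|J_k|+\sum_{i\in T\setminus\{k\}}\bigl(|J_i|-|J|\bigr),$$
and the sum has $g+1$ terms.

- If $|J|<A$, every term is positive, so $|J^*|\ge A+g+1>B$.
- If $|J|>B$, every term is negative, so $|J^*|\le B-g-1<A$.

Both cases are contradictions. Thus there is no bad set, and Theorem 7 follows. ∎

**Proof of Theorem 2.** The class of $d$-degenerate graphs is closed under induced subgraphs, is $K_{d+1,d+1}$-free, and satisfies $(*)$. To bound the running time, take
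$$p=(g+2)\bigl(4(d+1)^3+1\bigr).$$
Since $p\ge g$, inequality (3) gives $|V(H)|\le2(d+1)^2p$. Also $|E(H)|\le d|V(H)|$, so $|E(\Gamma)|\le2(d+1)^3p$. The bound (4) is then at least $g+2$, as Step 4 requires.

Finally, planar graphs are 5-degenerate. By Mader's theorem, every class excluding a fixed minor or topological minor has bounded degeneracy. ∎

## 4. Graphs with no 4-cycle

Well-covered $C_4$-free graphs can have arbitrarily large degeneracy: attach a pendant vertex to every vertex of any $C_4$-free graph. Theorem 4 shows that they nevertheless satisfy $(*)$.

We use the following special case of the correspondence-colouring theorem of Anderson, Bernshteyn and Dhawan. It is their result with $\varepsilon=1$ and a complete base graph.

**Theorem 8** ([2])**.** For every bipartite graph $F$ there is a $\Lambda_0$ such that the following holds for every integer $\Lambda\ge\Lambda_0$. Let $H$ be an $F$-free graph of maximum degree at most $\Lambda$. Suppose $V(H)$ is partitioned into independent sets, each of size at least $2\Lambda/\ln\Lambda$, and the edges between any two parts form a matching. Then $H$ has an independent set containing one vertex from each part.

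We need a version for sets of very different sizes.

**Lemma 9.** For all positive integers $K,q$ there is an $\ell_*$ with the following property. Let $G$ be $C_4$-free and let $C\subseteq V(G)$. For each $c\in C$, let $L(c)\subseteq N(c)\setminus C$ be a list. Suppose that:

1. every list has at least $\ell_*$ vertices;
2. every vertex belongs to at most $q$ lists;
3. $\sum_{c\in C}1/|L(c)|\le K$.

Then some independent subset of $\bigcup_{c\in C}L(c)$ meets every list.

*Proof.* Two distinct vertices of $G$ have at most one common neighbour. Hence
$$\text{a vertex outside }C\text{ has at most one neighbour in each list.}\tag{5}$$

Order $C$ as $c_1,\dots,c_m$ so that the sizes $\ell_j=|L(c_j)|$ are nondecreasing. Call $j$ a *break* if $j\le\ell_j/2$. Taking $\ell_*\ge2$ makes 1 a break. Split the indices into intervals, starting a new interval at each break.

Consider one such interval $[r,s]$. For $r<j\le s$ we have $\ell_j<2j$. Therefore
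$$K\ge\sum_{j=r+1}^{s}\frac1{2j}\ge\frac12\ln\frac{s+1}{r+1}.$$
Since $r+1\le2r\le\ell_r$, this gives
$$s\le e^{2K}\ell_r.\tag{6}$$

We process the intervals in order, choosing one vertex from each list. The same vertex may be chosen for several lists. On reaching $[r,s]$, we have already chosen an independent set $W$ with $|W|<r\le\ell_r/2$.

For $j\in[r,s]$, obtain $L'_j$ from $L(c_j)$ by deleting all vertices with a neighbour in $W$. By (5), $|L'_j|\ge\ell_r/2$.

Form a graph $H$ on the pairs $(j,v)$ with $j\in[r,s]$ and $v\in L'_j$. Join $(j,v)$ to $(j',v')$ when $j\ne j'$ and $vv'\in E(G)$. Partition $V(H)$ by the first coordinate. By (5), the edges between any two parts form a matching. By (6), the maximum degree of $H$ is therefore at most
$$\Lambda=\lceil e^{2K}\ell_r\rceil.$$

The graph $H$ is $K_{q+1,q+1}$-free. Otherwise, by condition 2, each side of such a subgraph would project onto at least two vertices of $G$, giving a 4-cycle.

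If $\ell_*$ is large enough in terms of $K$ and $q$, then $\Lambda\ge\Lambda_0$ and $\ell_r/2\ge2\Lambda/\ln\Lambda$. Theorem 8 now selects a vertex from each $L'_j$, with no two selected vertices adjacent in $G$. Add them to $W$, which remains independent, and continue. ∎

**Proof of Theorem 4.** Put $q=g+2$, and let $\ell_*$ be given by Lemma 9 for this $q$ and $K=4q$. Set
$$D=\max\{4(q+1),\,2\ell_*\}.$$
Let $G$ be $C_4$-free, with $n\ge1$ vertices and minimum degree at least $D$. We find a maximal independent set in which one vertex can be exchanged for $q$ vertices.

Define
$$h(v)=\sum_{c\in N(v)}\frac1{\deg c}.$$
Then $\sum_v h(v)=n$. So at least $n/2$ vertices satisfy $h(v)\le2$; call them *light*. Their degrees sum to at least $Dn/2$. Hence some vertex $a$ has at least $D/2$ light neighbours.

Since $G$ is $C_4$-free, $N(a)$ induces a graph of maximum degree at most one. As $D/4\ge q$, the vertex $a$ has $q$ pairwise nonadjacent light neighbours $v_1,\dots,v_q$. Put
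$$Q=\{a,v_1,\dots,v_q\},\qquad C=\Bigl(\bigcup_{i=1}^q N(v_i)\Bigr)\setminus N[a],$$
and let $L(c)=N(c)\setminus N[Q]$ for $c\in C$. Since $C\subseteq N[Q]\setminus Q$, all lists avoid $C$. We check the three conditions of Lemma 9.

1. For $c\in C$ and $z\in Q$ we have $c\ne z$, so $|N(c)\cap N[z]|\le2$. Thus
$$|L(c)|\ge\deg c-2(q+1)\ge\tfrac12\deg c\ge\ell_*.$$
2. A vertex outside $Q$ has at most one neighbour in each $N(v_i)$. It therefore belongs to at most $q$ lists. Vertices of $Q$ belong to none.
3. By the first estimate,
$$\sum_{c\in C}\frac1{|L(c)|}\le2\sum_{i=1}^q h(v_i)\le4q.$$

Lemma 9 gives an independent set $W$, disjoint from $N[Q]$, such that every vertex of $C$ has a neighbour in $W$. Extend $W\cup\{a\}$ to a maximal independent set $M$.

Every neighbour of $v_i$ lies in $C\cup N[a]$, and $M$ meets this set only in $a$. Hence $(M\setminus\{a\})\cup\{v_1,\dots,v_q\}$ is independent. It has size $|M|+q-1$, so $\mu(G)\ge q-1>g$. ∎

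**Proof of Theorem 3.** By Theorem 4, the class of $C_4$-free graphs satisfies $(*)$ with $d=D-1$. Apply Theorem 7 with $t=2$. ∎

Running the algorithm for $g=0$ and $g=1$ also recognizes the $C_4$-free graphs of gap exactly one. Thus three of the four cycle restrictions in the recognition theorem of [9] can be removed.

## 5. 1-well-covered graphs

**Proof of Corollary 5.** For the polynomial cases, apply Theorem 2 or 3 with $g=0$ to $G$ and to each $G-v$.

Membership in coNP is immediate. For hardness, let $G$ be triangle-free. Form $G'$ by replacing each vertex with two adjacent copies and each edge with all four edges between the corresponding copies. Then $G'$ is $K_5$-free.

The maximal independent sets of $G'$ are obtained by choosing one copy of each vertex in a maximal independent set of $G$. The same is true of every $G'-v$, since at least one copy of each vertex remains. So $G'$ is 1-well-covered if and only if $G$ is well-covered. Theorem 1 completes the proof. ∎

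## 6. Open questions

1. Does Theorem 4 hold for $K_{t,t}$-free graphs for every fixed $t$? By Theorem 7, this would give polynomial recognition whenever a fixed bipartite subgraph is excluded.
2. The exponents in our algorithms are large. Can well-covered $d$-degenerate graphs be recognized in time $f(d)\,n^{O(1)}$?
3. What is the complexity of recognizing triangle-free 1-well-covered graphs?
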